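\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Example*}{Example}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Notation*}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sr}{\mathsf s}
\newcommand{\tg}{\mathsf t}
\newcommand{\OO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\UU}{\mathrm U}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\wh}{\widehat}

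\title{Proper Lie groupoids as diffeologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study diffeological spaces that are locally quotients of vector
spaces by compact linear groups. An origin-preserving diffeomorphism
of such quotients lifts to an equivariant diffeomorphism, once each
group is enlarged to the largest linear group with the same orbits.
We prove that these spaces are equivalent to generically free proper
Lie groupoids, provided that no point has the local model
$\R^k\times\R^n/\OO(n)$ with $n\geq2$. Without this proviso the
groupoid need not be unique and need not exist. We also obtain
local lifts for singular Riemannian foliations.
\end{abstract}

\maketitle

\section{Introduction}

The orbit space of a compact Lie group action, or of a proper Lie
groupoid, looks locally like a quotient $V/G$ of a Euclidean space by
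a compact group of linear isometries. Such a space carries a quotient
diffeology. We ask how much of the groupoid this diffeology remembers.

For finite groups the answer is due to Iglesias, Karshon, and Zadka
\cite{IKZ}. They lift diffeomorphisms of finite linear quotients to
equivariant diffeomorphisms, and conclude that diffeological orbifolds
agree with those of Satake and of Haefliger. This was extended to
countable affine groups in \cite{IZP,KM}. Miyamoto \cite{Mi} extended
it further, to the \'etale groupoids that he calls lift-complete, with
applications to regular Riemannian foliations. In all these results
the isotropy groups are discrete. For compact groups of positive
dimension, G\"urer and Iglesias-Zemmour \cite{GIZ} call the resulting
spaces \emph{orthofolds} and show that the diffeology of $V/G$
determines $\dim V$. Linear circle actions are recovered from the
smooth functions on their quotients in \cite{CDGMW}.

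In Section~\ref{sec:lifting} we prove the lifting theorem for all
compact linear groups. A diffeomorphism of $V/G$ onto an open subset
of $W/H$ that preserves the origin lifts to a diffeomorphism, which is
equivariant for the largest linear groups having the same orbits as
$G$ and $H$. See Theorem~\ref{global lift}. In particular, $V/G$ and
$W/H$ are diffeomorphic exactly when the representations are orbit
equivalent. In Section~\ref{sec:structure} this gives a complete local
invariant of orthofolds.

The global theory depends on one type of singularity. A
\emph{thick wall point} is a point with local model
$\R^k\times\R^n/\OO(n)$, where $n\geq2$. An orthofold with no such
point is \emph{thin}. Orbifolds are thin, and so are orbit spaces
with no strata of codimension one. Our main result,
Theorem~\ref{main}, says that every Hausdorff second countable thin
orthofold is the orbit space of a generically free proper Lie
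groupoid, and that every diffeomorphism between the orbit spaces of
two such groupoids comes from a unique Morita equivalence. The
isotropy groups may have any dimension. The proof rests on
Section~\ref{sec:orbit preserving}, where we write orbit-preserving
maps in the form $v\mapsto\gamma(v)v$ with $\gamma$ smooth.

One would like to have the same theorem for all orthofolds, but this
is impossible. In Section~\ref{sec:groupoids} we show that the
lifting property behind the theorem holds for a proper groupoid
\emph{if and only if} the groupoid is generically free and its orbit
space is thin. In Section~\ref{sec:walls} we give inequivalent
generically free groupoids with the same orbit space, and an orthofold
that is not the orbit space of any proper Lie groupoid.

Two statements do hold with walls allowed. In
Section~\ref{sec:Haefliger} we describe all orthofolds by atlases in
the manner of Haefliger. In Section~\ref{sec:foliations} we lift
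diffeomorphisms of leaf spaces of singular Riemannian foliations to
slices, with no closedness or completeness assumption. For non-proper
objects we prove only this local statement.

Several of our tools have precedents. Deforming a map of quotients to
its linear part and lifting the deformation is a method of Strub
\cite{St} and Schwarz \cite{S80,S14}. For quotients without boundary,
Lemma~\ref{free} follows from work of Gorodski and Lytchak
\cite[Proposition~1.1]{GL}, and the polynomial part of
Lemma~\ref{division} has complex algebraic counterparts in
\cite{S80,S95}. We give direct proofs that also allow reflections.
Lemma~\ref{inner} is an analogue of a theorem of Haefliger and Salem
\cite{HS} on equivariant maps for torus actions.
Section~\ref{sec:groupoids} follows the plan of \cite{KM,Mi}, and
Baire arguments like that of Section~\ref{sec:foliations} appear in
\cite{KW,KM}.

\section{Diffeological orthofolds}
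\label{sec:orthofolds}

For diffeology we refer to \cite{IKZ,IZ}. Subsets and quotients carry
their induced diffeologies, and topological terms refer to the
D-topology. Thus a map from a manifold to a quotient of a manifold is
smooth when it locally lifts to smooth maps. Manifolds, including
arrow spaces of Lie groupoids, are Hausdorff and second countable.
Their components may have different dimensions.

\begin{Definition}[Local subductions]
A smooth map $f\colon X\to Y$ is a \emph{local subduction} if, whenever
$p$ is a plot of $Y$ and $p(r)=f(x)$, there is a plot $q$ of $X$,
defined near $r$, with $q(r)=x$ and $f\circ q=p$ near $r$.
\end{Definition}

Local subductions are open and are closed under composition. Between
manifolds they are the submersions.

Let $\Gamma\rra M$ be a Lie groupoid, with source $\sr$ and target
$\tg$; see \cite{MM}. The projection $\pi\colon M\to|\Gamma|$ to the
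orbit space is a local subduction. Write $\Gamma_x$ for the isotropy
group at $x$, and $\nu_x$ for the normal space to the orbit. An arrow
from $x$ to $y$ induces an isomorphism $\nu_x\to\nu_y$.

\begin{Notation*}
For smooth maps $a,b\colon P\to M$, we write $c\colon a\Rightarrow b$
if $c\colon P\to\Gamma$ is smooth, $\sr c=a$, and $\tg c=b$. We call
$a$ \emph{transverse} if it is transverse to the orbits.
\end{Notation*}

If $c\colon a\Rightarrow b$, the arrow $c(p)$ carries the normal
component of $d_pa$ to that of $d_pb$. Hence
\begin{equation}\label{transverse}
\text{$a$ is transverse at $p$ if and only if $b$ is transverse at $p$.}
\end{equation}
The map $a$ is transverse exactly when
\begin{equation}\label{sweep}
\{(g,p)\mid \sr(g)=a(p)\}\longrightarrow M,\qquad (g,p)\mapsto\tg(g),
\end{equation}
is a submersion. In that case $\pi a$ is a local subduction, and it
identifies the orbit space of the pullback groupoid $a^*\Gamma$ with
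an open subset of $|\Gamma|$.

The groupoid is \emph{proper} if $(\sr,\tg)\colon\Gamma\to M\times M$
is proper. We use the following form of the linearization theorem
\cite{Zu,CS}.

\begin{Theorem}[Slice theorem]\label{slice}
Let $\Gamma\rra M$ be proper and let $x\in M$. Then $\Gamma_x$ is
compact, and there is a transverse embedding $\sigma\colon\nu_x\to M$
with $\sigma(0)=x$ such that $\sigma^*\Gamma$ is isomorphic, over the
identity of $\nu_x$, to the action groupoid $\Gamma_x\ltimes\nu_x$.
\end{Theorem}

We call $\sigma$ a \emph{slice}. By \eqref{sweep}, a neighborhood of
$x$ is a product of a ball in the orbit and a ball in the slice, in
such a way that $\pi$ factors through the second factor.

From now on $V$ and $W$ are Euclidean vector spaces, and
$G\subset\OO(V)$ and $H\subset\OO(W)$ are closed subgroups. We write
$\g$ for the Lie algebra of $G$, and $N_v=(\g v)^\perp$. A small ball
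around $v$ in $v+N_v$ serves as a slice for $G\ltimes V$ \cite{Br}.

\begin{Definition}[Orthofolds, after \cite{GIZ}]
A \emph{chart} of a diffeological space $X$ is a triple
$(V,G,\varphi)$, where $\varphi\colon V\to X$ induces a diffeomorphism
of $V/G$ onto an open subset of $X$. It is \emph{centered} at
$\varphi(0)$. An \emph{orthofold} is a diffeological space that is
covered by the images of charts.
\end{Definition}

By the slice theorem, each point of an orthofold is the center of
arbitrarily small charts, and the orbit space of a proper Lie groupoid
is a Hausdorff second countable orthofold.

\section{Lifting diffeomorphisms of compact quotients}
\label{sec:lifting}

The quotient $V/G$ depends only on the orbits of $G$, so we first
single out the largest group with these orbits.

\begin{Definition}
The \emph{saturation} $\wh G$ is the set of linear maps $A\colon V\to V$
such that $Av\in Gv$ for all $v$. It is a closed subgroup of $\OO(V)$
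with the same orbits as $G$. An \emph{orbit equivalence} is a linear
isomorphism $L\colon V\to W$ that carries $G$-orbits onto $H$-orbits;
equivalently, $L\wh GL^{-1}=\wh H$.
\end{Definition}

A finite group equals its saturation, because $V$ is not a finite
union of proper subspaces. On the other hand, the saturation of
$\SO(n)$ is $\OO(n)$ for $n\geq2$.

\begin{Notation*}
If $h$ is smooth near $0$ and $h(0)=0$, we put
$$h_t(v)=\int_0^1 d_{\tau tv}h\,(v)\,d\tau .$$
This is smooth in $(t,v)$ and in any parameters. It equals $h(tv)/t$
for $t\neq0$, and $h_0=d_0h$.
\end{Notation*}

\begin{Lemma}\label{derivative}
Let $h$ be a smooth map from a neighborhood of $0$ in $V$ to $V$,
with $h(v)\in Gv$ for all $v$. Then $d_0h\in\wh G$.
\end{Lemma}

\begin{proof}
We have $h(0)=0$, and $h_t(v)\in Gv$ for small $t\neq0$. Since $Gv$ is
closed, $h_0(v)\in Gv$.
\end{proof}

\begin{Lemma}\label{local lift}
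Let $f$ be a diffeomorphism between open neighborhoods of the origins
in $V/G$ and $W/H$, with $f(0)=0$. Let $\tilde f$ be a smooth lift of
$f$ near $0$. Then $L=d_0\tilde f$ is an orbit equivalence. In
particular, $\tilde f$ is a diffeomorphism near $0$.
\end{Lemma}

\begin{proof}
Let $\tilde g$ be a smooth lift of $f^{-1}$ near $0$, and let
$L'=d_0\tilde g$. Both lifts fix the origin. By
Lemma~\ref{derivative}, $L'L\in\wh G$ and $LL'\in\wh H$, so $L$ is
invertible. For $\gamma\in G$ and small $t\neq0$ we have
$\tilde f_t(\gamma v)\in H\tilde f_t(v)$. Since $H$ is compact,
$L\gamma v\in HLv$. So $L$ maps orbits into orbits. The same holds for
$L'$, and therefore for $L^{-1}=(L'L)^{-1}L'$.
\end{proof}

\begin{Lemma}\label{other points}
Let $f$ be a diffeomorphism between open subsets of $V/G$ and $W/H$,
with $f([v])=[w]$. Then the representations of $G_v$ on $N_v$ and of
$H_w$ on $N_w$ are orbit equivalent. If $\dim V=\dim W$, then $f$ lifts
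to a diffeomorphism from a neighborhood of $v$ to a neighborhood of $w$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{local lift} to the slices at $v$ and $w$. If
$\dim V=\dim W$, it follows that the two orbits have the same
dimension. In product neighborhoods of $v$ and $w$, take the product
of the lift on the slices with a diffeomorphism between balls in the
orbits.
\end{proof}

We can now construct a lift that is both global and equivariant.

\begin{Theorem}[Equivariant lifting]\label{global lift}
Let $f$ be a diffeomorphism of $V/G$ onto an open subset of $W/H$, with
$f(0)=0$. Let $U\subset W$ be the preimage of this open subset. Then
there are an orbit equivalence $L\colon V\to W$ and a diffeomorphism
$F\colon V\to U$ that lifts $f$ and satisfies
$$F(\gamma v)=L\gamma L^{-1}F(v)
\qquad\text{for all }\gamma\in\wh G\text{ and }v\in V.$$
\end{Theorem}

\begin{proof}
Let $\tilde f$ and $L$ be as in Lemma~\ref{local lift}. Replace the
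groups by their saturations and identify $W$ with $V$ by $L$. Then
$H=G$ and $d_0\tilde f=\id$.

Scalar multiplication descends to $V/G$. Define injective maps of
$V/G$ by $f_t(x)=t^{-1}f(tx)$ for $t\neq0$ and $f_0=\id$. Near each
$(t_0,v_0)\in\R\times V$, the map $(t,x)\mapsto(t,f_t(x))$ lifts to a
diffeomorphism between open subsets of $\R\times V$ of the form
\begin{equation}\label{lifts}
(t,v)\longmapsto(t,\phi_t(v)).
\end{equation}
Indeed, if $t_0=0$, take $\phi_t=\tilde f_t$. If $t_0\neq0$, take
$\phi_t(v)=t^{-1}\psi(tv)$, where $\psi$ is a lift of $f$ near $t_0v_0$
given by Lemma~\ref{other points}. These lifts may be composed with
elements of $G$. So their images cover the set
$$\Omega=\{(t,w)\in\R\times V\mid [w]\in f_t(V/G)\},$$
which is therefore open.

For a $G$-invariant smooth function $u$ on $V$, define a $G$-invariant
function on $\Omega$ by $u^\sharp(t,w)=u(f_t^{-1}[w])$. Its pullback
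under any of the lifts \eqref{lifts} is $(t,v)\mapsto u(v)$. Hence
$u^\sharp$ is smooth, and the push-forward of $\partial_t$ under any of
these lifts annihilates it. Patch the push-forwards with a partition
of unity and average over $G$. This gives a $G$-invariant vector field
$Z$ on $\Omega$ with $Zt=1$ and $Zu^\sharp=0$ for all $u$.

Invariant smooth functions separate orbits. So each integral curve of
$Z$ stays in one of the sets $\{(t,w)\mid[w]=f_t(x)\}$, for
$x\in V/G$. The part of such a set over $0\leq t\leq1$ is compact,
because $t\mapsto f_t(x)$ is continuous and $V\to V/G$ is proper. Thus
the flow of $Z$ carries $\{0\}\times V$ diffeomorphically onto
$\{1\}\times U$. The resulting map $F$ is equivariant and lifts
$f_1=f$.
\end{proof}

\begin{Corollary}\label{representations}
The spaces $V/G$ and $W/H$ are diffeomorphic if and only if there is an
orbit equivalence $V\to W$.
\end{Corollary}

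\begin{proof}
An orbit equivalence induces a diffeomorphism. Conversely, let a
diffeomorphism send $0$ to $[w]$. By Lemma~\ref{other points}, $V$ is
orbit equivalent to $N_w$, so $\dim V\leq\dim W$. By symmetry the
dimensions are equal. Hence $N_w=W$, and $\wh G$ is conjugate to the
subgroup $\wh{H_w}$ of $\wh H$. By symmetry, $\wh H$ is conjugate to a
subgroup of $\wh G$. Comparing dimensions and numbers of components
gives $\wh{H_w}=\wh H$.
\end{proof}

\section{Structure groups of orthofolds}
\label{sec:structure}

\begin{Definition}
The \emph{structure group} of an orthofold at $x$ is the linear group
$\wh G\subset\GL(V)$, where $(V,G,\varphi)$ is a chart centered at $x$.
\end{Definition}

By Lemma~\ref{local lift}, it is well defined up to conjugation by a
linear isomorphism. Two points of orthofolds are related by a local
diffeomorphism if and only if their structure groups are conjugate.
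This identifies the Klein strata of \cite{GIZ}, which are the orbits
of the local diffeomorphisms.

\begin{Definition}
A \emph{thick wall point} is a point whose structure group is $\OO(n)$,
acting on the second factor of $\R^k\times\R^n$, with $n\geq2$. An
orthofold is \emph{thin} if it has no thick wall points. A group
$G\subset\OO(V)$ is \emph{thin} if $V/G$ is thin.
\end{Definition}

Thus the center of a chart is a thick wall point exactly when
$(V^G)^\perp$ has dimension at least two and $G$ is transitive on its
unit sphere. The case $n=1$ is a reflection, and it is allowed in a
thin orthofold. Note that $G$ is thin if and only if $\wh G$ is thin.

\begin{Example*}
Finite groups are thin. So are $\UU(1)$ acting on $\C^m$ and $\Sp(1)$
acting on $\HH^m$ by scalars, for $m\geq2$. For $m=1$ the origin is a
thick wall point.
\end{Example*}

\section{Orbit-preserving maps}
\label{sec:orbit preserving}

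In this section $G\subset\OO(V)$ is thin. A point $x\in V$ is
\emph{regular} if its orbit has maximal dimension, and \emph{singular}
otherwise. It is \emph{principal} if $G_x$ acts trivially on $N_x$.
Principal points are regular, they form an open dense set, and their
stabilizers are conjugate \cite[Chapter~IV]{Br}. Let $\kappa$ be the
codimension of the regular orbits.

Thinness enters only through the next lemma.

\begin{Lemma}\label{line}
There are principal points $x$ and $n$, with $n\in N_x$, such that every
point of the line $x+\R n$ is regular.
\end{Lemma}

\begin{proof}
The pairs $(x,n)$ with $x$ principal and $n\in N_x$ form a manifold $E$
of dimension $\dim V+\kappa$. Those with $n$ principal form an open
subset, which is non-empty because it contains the pairs $(x,x)$. It is
enough to show that the pairs whose line meets the singular set form a
null set in $E$.

Let $y$ be singular. Write $N_y=F\oplus F'$, where $F$ is the fixed
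space of $G_y$ and $F'$ is its orthogonal complement. The regular
$G_y$-orbits in $N_y$ have codimension $\kappa<\dim N_y$. So the
regular $G_y$-orbits in $F'$ have positive dimension, and their
codimension in $F'$ is $\kappa-\dim F\geq1$. If this codimension were
one, such an orbit would be open and closed in a sphere of positive
dimension, and $[y]$ would be a thick wall point. Hence
$\dim F\leq\kappa-2$.

The points near $y$ of the same orbit type form a manifold $\Sigma$ of
dimension $\dim Gy+\dim F$. The spaces $N_z$, for $z\in\Sigma$, form a
vector bundle $E_\Sigma$ of total dimension $\dim V+\dim F$. Countably
many such $\Sigma$ cover the singular set.

Elements $\xi\in\g$ are skew, so
$\langle\xi(x+tn),n\rangle=\langle\xi x,n\rangle$. Thus $n\in N_x$ if
and only if $n\in N_{x+tn}$. It follows that the pairs in $E$ whose line
meets $\Sigma$ are the image of an open subset of $\R\times E_\Sigma$
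under the smooth map $(t,z,n)\mapsto(z-tn,n)$. This open subset has
dimension at most $\dim E-1$, so its image is null.
\end{proof}

Fix such $x$ and $n$, and define bilinear forms on $\g$ by
$$B_0(\xi,\eta)=\langle\xi x,\eta x\rangle,\qquad
  B_1(\xi,\eta)=\langle\xi n,\eta x\rangle .$$
Both are symmetric, since
$B_1(\xi,\eta)-B_1(\eta,\xi)=\langle n,[\eta,\xi]x\rangle=0$. Also,
\begin{equation}\label{pencil}
(B_0+tB_1)(\xi,\eta)=\langle\xi(x+tn),\eta x\rangle .
\end{equation}

\begin{Lemma}\label{free}
Principal points have trivial stabilizers, and $\wh G=G$.
\end{Lemma}

\begin{proof}
Let $K=G_x$, with Lie algebra $\fk$. The group $K$ fixes $N_x$, hence
fixes $n$ and every point $x+tn$. These points are regular, so each has
isotropy algebra exactly $\fk$.

Let $V'=(V^K)^\perp$. Since $N_x\subset V^K$, we have $V'\subset\g x$.
Choose a $K$-invariant complement to $\fk$ in $\g$. The map
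$\xi\mapsto\xi x$ identifies it equivariantly with $\g x$; let $\fm$ be
the subspace that corresponds to $V'$. Then $B_0$ is positive definite
on $\fm$, and $\fm$ contains no non-zero $K$-fixed vector. For
$y\in V^K$ the map $\xi\mapsto\xi y$ is $K$-equivariant, so
$\fm y\subset V'$.

Suppose that $B_1$ is non-zero on $\fm$. By the spectral theorem there
are $t\in\R$ and a non-zero $\xi\in\fm$ with $(B_0+tB_1)(\xi,\fm)=0$.
By \eqref{pencil}, $\xi(x+tn)$ is orthogonal to $V'$. It also lies in
$V'$, so it vanishes. This is impossible, because $\xi\notin\fk$.

So $B_1$ vanishes on $\fm$. Then $\fm n$ is both contained in $V'$ and
orthogonal to it, which gives $\fm\subset\fk$ and hence $\fm=0$.
Therefore $V^K=V$ and $K=\{1\}$.

The group $\wh G$ is also thin, so some $v$ has trivial stabilizer in
$\wh G$. If $A\in\wh G$, then $Av=\gamma v$ for some $\gamma\in G$, and
so $A=\gamma$.
\end{proof}

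Choose a basis $\xi_1,\dots,\xi_d$ of $\g$, and put
$$\omega(v)=\xi_1v\wedge\dots\wedge\xi_dv\in\Lambda^dV .$$
By Lemma~\ref{free}, $\omega(v)\neq0$ exactly when $v$ is regular.

\begin{Lemma}\label{coprime}
The coordinates of $\omega$ have no non-constant common factor in the
polynomial ring $\R[V]$.
\end{Lemma}

\begin{proof}
A common factor $p$ is homogeneous and is non-zero at regular points.
As a polynomial in $t$, the function $p(x+tn)$ divides
$$\langle\omega(x+tn),\omega(x)\rangle=\det(B_0+tB_1).$$
Since $B_0$ is positive definite and $B_1$ is symmetric, this
determinant is a non-zero polynomial whose complex roots are all real.
But $p(x+tn)$ has no real root, by Lemma~\ref{line}. So it is constant
in $t$. Its coefficient of $t^{\deg p}$ is $p(n)\neq0$, and hence
$\deg p=0$.
\end{proof}

\begin{Lemma}\label{division}
Let $O\subset V\times\R^k$ be open, and let $Z\colon O\to V$ be smooth,
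with $Z(v,q)\in\g v$ everywhere. Then there is a unique smooth map
$\xi\colon O\to\g$ with $Z(v,q)=\xi(v,q)v$.
\end{Lemma}

\begin{proof}
Let $R$ be the ring of polynomials on $V\times\R^k$. The sequence
$$R\otimes\g\xrightarrow{\ \xi\,\mapsto\,\xi v\ }R\otimes V
  \xrightarrow{\ Y\,\mapsto\,Y\wedge\omega\ }R\otimes\Lambda^{d+1}V$$
is exact. Indeed, if $Y\wedge\omega=0$, then $Y=\sum r_i\,\xi_iv$ with
rational functions $r_i$. Substituting $Y$ for the $i$th factor of
$\omega$ shows that $r_i\omega$ is polynomial. By Lemma~\ref{coprime}
and unique factorization, $r_i\in R$.

The ring of smooth germs at a point is flat over the ring of real
analytic germs \cite[Chapter~VI, Corollary~1.12]{Ma}. The latter is
flat over $R$, being a Noetherian local ring with the same completion
as the localization of $R$. So the sequence remains exact with smooth
germs in place of $R$. Since $Z\wedge\omega=0$, a solution $\xi$ exists
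near each point. Its value is unique where $v$ is regular, and such
points are dense, so the local solutions agree.
\end{proof}

The next lemma integrates this. For finite groups it is a version with
parameters of the basic lemma of \cite{IKZ}.

\begin{Lemma}\label{inner}
Let $b$ be a smooth map from a neighborhood of $(0,0)$ in $V\times\R^k$
to $V$, with $b(v,q)\in Gv$ everywhere. Then near $(0,0)$ there is a
smooth $G$-valued map $\gamma$ with $b(v,q)=\gamma(v,q)v$.
\end{Lemma}

\begin{proof}
Form $b_t(v,q)$ by rescaling in $v$, for $t$ near $[0,1]$ and $(v,q)$
small. Then $b_t(v,q)\in Gv$. By Lemmas~\ref{derivative}
and~\ref{free}, $b_0(v,q)=L(q)v$ with $L(q)\in G$.

The derivative of $b_t(\cdot,q)$ at $0$ is $L(q)$ for every $t$. So the
map $\beta(t,v,q)=(t,b_t(v,q),q)$ is a local diffeomorphism along the
segment $[0,1]\times\{0\}\times\{0\}$, which it fixes pointwise. It is
therefore a diffeomorphism between two neighborhoods of the segment.
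Define $Z$ by $Z\circ\beta=\partial_tb_t$. Each curve
$t\mapsto b_t(v,q)$ lies in one orbit, so $Z(t,w,q)\in\g w$.
Lemma~\ref{division}, with $t$ as an extra parameter, gives a smooth
$\g$-valued map $\eta(t,v,q)$ such that $\partial_tb_t=\eta\,b_t$.

Solve $\partial_t\gamma_t=\eta\,\gamma_t$ in $G$, with
$\gamma_0=L(q)$. The solution is smooth in $(t,v,q)$. The curves
$\gamma_tv$ and $b_t(v,q)$ satisfy the same linear equation with the
same initial value, so they agree. Take $\gamma=\gamma_1$.
\end{proof}

\section{Lift-complete groupoids}
\label{sec:groupoids}

We extend Miyamoto's notion \cite{Mi} to groupoids that need not be
\'etale.

\begin{Definition}
A Lie groupoid $\Gamma\rra M$ is \emph{lift-complete} if, for every
manifold $P$ and all smooth maps $a,b\colon P\to M$ with $a$ transverse
and $\pi a=\pi b$, there is a unique $c\colon a\Rightarrow b$. It is
\emph{generically free} if the points with trivial isotropy group are
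dense in $M$.
\end{Definition}

\begin{Theorem}\label{criterion}
A proper Lie groupoid is lift-complete if and only if it is generically
free and its orbit space is thin.
\end{Theorem}

\begin{proof}
Suppose that $\Gamma$ is generically free and $|\Gamma|$ is thin, and
let $a,b$ be as in the definition. Since $\pi a$ is open, $a(p)$ has
trivial isotropy for a dense set of $p$. So $c$ is unique, and it is
enough to construct it near a point $p_0$.

Take a slice $\sigma\colon V\to M$ at $a(p_0)$, with
$\sigma^*\Gamma=G\ltimes V$. The action of $G$ is faithful, by generic
freeness, and thin. Local sections of the submersion \eqref{sweep} for
$\sigma$ give smooth maps $a',b'$ into $V$, defined near $p_0$ and
vanishing at $p_0$, together with families of arrows
$\sigma a'\Rightarrow a$ and $\sigma b'\Rightarrow b$. By
\eqref{transverse}, $\sigma a'$ is transverse at $p_0$. As $d_0\sigma$
identifies $V$ with the normal space, $a'$ is a submersion at $p_0$.
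Choose coordinates $(v,q)$ near $p_0$ in which $a'(v,q)=v$. Then
$b'(v,q)\in Gv$, and Lemma~\ref{inner} gives a family
$\sigma a'\Rightarrow\sigma b'$. Composing the three families, with the
first one inverted, gives $c$.

Conversely, suppose that $\Gamma$ is lift-complete, and let
$\sigma\colon V\to M$ be any slice, with $\sigma^*\Gamma=G\ltimes V$.
Let $v\in V$ be principal, and let $a$ be the restriction of $\sigma$
to a small ball around $v$ in $v+N_v$. Each element of $G_v$ fixes this
ball and so defines a family $a\Rightarrow a$. By uniqueness, $G_v$ is
trivial. Thus $\Gamma$ is generically free.

Suppose that the center of the slice is a thick wall point. Then
$V=\R^k\times\R^n$ with $n\geq2$, and all points outside
$\R^k\times\{0\}$ are principal. Let $r$ be a reflection of the factor
$\R^n$. Lift-completeness, applied to $\sigma$ and $\sigma r$, gives a
smooth map $\gamma\colon V\to G$ with $\gamma(v)v=rv$. Differentiating
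at $0$ shows that $\gamma(0)$ acts as $r$. Since $n\geq2$, this
non-trivial element fixes a principal point, a contradiction.
\end{proof}

We recall the Hilsum--Skandalis morphisms from a Lie groupoid
$\Lambda\rra N$ to $\Gamma\rra M$; see \cite{Ha,Le}. A \emph{cocycle}
consists of an open cover $(U_i)$ of $N$, smooth maps
$\phi_i\colon U_i\to M$, and families of arrows
$$\Phi_{ji}\colon\phi_i\sr\Rightarrow\phi_j\tg
  \qquad\text{on }\ \sr^{-1}(U_i)\cap\tg^{-1}(U_j)\subset\Lambda,$$
such that $\Phi_{lj}(g')\Phi_{ji}(g)=\Phi_{li}(g'g)$. Two cocycles are
equivalent if they extend to one cocycle on the disjoint union of their
covers. A \emph{morphism} is an equivalence class of cocycles, or,
what is the same, an isomorphism class of principal bibundles.
Morphisms form a category, whose isomorphisms are the \emph{Morita
equivalences}, and passing to orbit spaces is a functor on this
category. A morphism is \emph{submersive} if the $\phi_i$ are
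transverse. Morita equivalences are submersive, and so are composites
of submersive morphisms.

\begin{Proposition}\label{fully faithful}
Let $\Gamma$ be lift-complete and let $\Lambda$ be any Lie groupoid.
Passing to orbit spaces gives a bijection from submersive morphisms
$\Lambda\to\Gamma$ to local subductions $|\Lambda|\to|\Gamma|$.
\end{Proposition}

\begin{proof}
A submersive morphism induces a local subduction, because the maps
$\pi\phi_i$ are local subductions.

Conversely, let $f$ be a local subduction, and choose smooth local
lifts $\phi_i\colon U_i\to M$ whose domains cover $N$. Let $y\in U_i$
and $x=\phi_i(y)$. Since $\pi\phi_i$ is a local subduction, there is a
smooth map $\psi$ from a neighborhood of $x$ to $U_i$, with $\psi(x)=y$
and $\pi\phi_i\psi=\pi$. Lift-completeness gives a family
$\id\Rightarrow\phi_i\psi$. By \eqref{transverse}, $\phi_i\psi$ is
transverse at $x$, so $\phi_i$ is transverse at $y$.

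Hence $\phi_i\sr$ is transverse, and there are unique families
$\Phi_{ji}\colon\phi_i\sr\Rightarrow\phi_j\tg$. The cocycle identity
follows from uniqueness, applied on the manifold of composable pairs.
So $f$ comes from a submersive morphism. Given two cocycles that induce
$f$, apply this construction to the union of their families of lifts.
By uniqueness, the resulting cocycle extends both.
\end{proof}

\section{Proper Lie groupoids as diffeological orthofolds}
\label{sec:main}

\begin{Theorem}\label{main}
Passing to orbit spaces is an equivalence between the following
categories:
\begin{enumerate}
\item generically free proper Lie groupoids with thin orbit space, and
submersive morphisms;
\item Hausdorff second countable thin orthofolds, and local
subductions.
\end{enumerate}
In particular, every such orthofold is the orbit space of such a
groupoid, and every diffeomorphism between the orbit spaces of two such
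groupoids is induced by a unique Morita equivalence.
\end{Theorem}

The functor is fully faithful by Theorem~\ref{criterion} and
Proposition~\ref{fully faithful}. The following proposition completes
the proof.

\begin{Proposition}\label{existence}
Every Hausdorff second countable thin orthofold $X$ is diffeomorphic to
the orbit space of a generically free proper Lie groupoid.
\end{Proposition}

\begin{proof}
Cover $X$ by countably many charts $(V_i,G_i,\varphi_i)$. The groups
$G_i$ are thin, so the groupoids $G_i\ltimes V_i$ are lift-complete, by
Lemma~\ref{free} and Theorem~\ref{criterion}. Let $M=\bigsqcup V_i$ and
$\varphi=\bigsqcup\varphi_i$.

Put $V_{ji}=\varphi_i^{-1}(\varphi_j(V_j))$. The map
$V_{ji}\to V_j/G_j$ determined by $\varphi_i$ is a local subduction.
By Proposition~\ref{fully faithful}, it has transverse lifts
$\psi_\alpha\colon O_\alpha\to V_j$ on an open cover of $V_{ji}$, and
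there is a smooth $G_j$-valued cocycle $g_{\beta\alpha}$ with
$\psi_\beta=g_{\beta\alpha}\psi_\alpha$. Glue the manifolds
$G_j\times O_\alpha$ by identifying $(g,v)\in G_j\times O_\alpha$ with
$(g\,g_{\beta\alpha}(v)^{-1},v)\in G_j\times O_\beta$. The result is a
principal $G_j$-bundle $\sr\colon\Gamma_{ji}\to V_{ji}$. The formula
$\tg(g,v)=g\psi_\alpha(v)$ defines a submersion $\Gamma_{ji}\to V_j$.
Let $\Gamma=\bigsqcup\Gamma_{ji}$. It has the following property.
\begin{itemize}
\item[$(*)$] If $a\colon P\to M$ is a submersion, $b\colon P\to M$ is
smooth, and $\varphi a=\varphi b$, then there is a unique smooth map
$c\colon P\to\Gamma$ with $\sr c=a$ and $\tg c=b$.
\end{itemize}
This is a local statement on $P$. Where $a$ takes values in
$O_\alpha\subset V_{ji}$ and $b$ in $V_j$, it asks for a unique smooth
map $\gamma$ into $G_j$ with $b=\gamma\cdot(\psi_\alpha a)$. Such a map
exists, since $\psi_\alpha a$ is transverse.

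Apply $(*)$ to $a=b=\id_M$ to define the units, to $a=\tg$ and $b=\sr$
to define the inverse, and to $a(g',g)=\sr(g)$ and $b(g',g)=\tg(g')$ on
composable pairs to define the product. Each groupoid axiom equates two
smooth maps into $\Gamma$ that have the same source, which is a
submersion, and the same target. So the axioms follow from uniqueness
in $(*)$.

The orbits of $\Gamma$ are the fibers of $\varphi$, and the
$\varphi_i$ generate the diffeology of $X$. So $|\Gamma|$ is
diffeomorphic to $X$. The isotropy group of $v\in V_i$ is in bijection
with the stabilizer in $G_i$ of a point of $G_iv$, so $\Gamma$ is
generically free.

Finally, let $C\subset V_i\times V_j$ be compact. Since $X$ is
Hausdorff, the set of $(v,w)\in C$ with $\varphi(v)=\varphi(w)$ is
compact. It projects to a compact subset of $V_{ji}$, whose preimage in
$\Gamma_{ji}$ is compact and contains the closed set
$(\sr,\tg)^{-1}(C)$. So $\Gamma$ is proper.
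\end{proof}

If the dimensions of the $V_i$ are bounded, for instance if $X$ is
compact and we use finitely many charts, we can make $M$ of pure
dimension by pulling back to $\bigsqcup V_i\times\R^{k_i}$.

For action groupoids, a Morita equivalence is a manifold with two
commuting free actions. This gives the following special case.

\begin{Corollary}
Let compact Lie groups $K$ and $K'$ act on manifolds $M$ and $M'$,
freely on dense subsets, with $M/K$ thin. Then $M/K$ and $M'/K'$ are
diffeomorphic if and only if there is a manifold $Q$ with a smooth
action of $K\times K'$, each factor acting freely, and equivariant
diffeomorphisms $Q/K'\cong M$ and $Q/K\cong M'$.
\end{Corollary}

\begin{Remark}
For orbifolds, the ring of smooth functions can replace the diffeology
in the lifting of isomorphisms \cite{St,Wa}. This fails for thin
orthofolds. The generating invariants of $\Sp(1)$ on $\HH^2$ are
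quadratic and realize the quotient as a round cone over $S^4$ in
$\R^6$. By \cite{S75}, a reflection $\rho$ of this cone preserves the
ring of smooth functions. If $\rho$ were a diffeological
diffeomorphism, then, since it commutes with scaling, the linear map of
Lemma~\ref{local lift} would lift it. By Lemma~\ref{free}, this map
would normalize $\Sp(1)$. But the normalizer $\GL_2(\HH)\cdot\Sp(1)$ is
connected, so it preserves the orientation of $S^4$.
\end{Remark}

\section{Thick walls}
\label{sec:walls}

Both halves of Theorem~\ref{main} fail without thinness. We begin with
uniqueness. At a thick wall point of a generically free proper
groupoid, the isotropy group acts freely and transitively on
$S^{n-1}$, so $n$ is $2$ or $4$. Both values cause trouble.

\begin{Example}\label{nonunique}
For $k=0,1$, let $\Sp(1)\times\UU(1)$ act on $\HH\oplus\C$ by
$$(q,z)\cdot(v,w)=(qvz^{-k},zw).$$
Both actions are free where $v\neq0$ and $w\neq0$. For both, the orbits
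are the level sets of $(|v|,|w|)$, so the orbit spaces are the same. A
Morita equivalence would match the origins, which are the only points
with four-dimensional isotropy, and would conjugate the two linear
groups. But on the unique four-dimensional irreducible summand these
groups induce groups of dimensions $3$ and $4$.

For an example with only $n=2$, let $\SO(2)$ act on $S^1\times\R^2$
through the second factor. Extend this to $\OO(2)$ by letting
reflections also act antipodally on $S^1$. Both actions are generically
free, with orbit space diffeomorphic to $S^1\times\R^2/\OO(2)$. The Lie
algebras of the isotropy groups descend to a line bundle over the
circle of wall points. It is trivial for $\SO(2)$ and non-trivial for
$\OO(2)$, so the action groupoids are not Morita equivalent.
\end{Example}

\begin{Proposition}\label{nonexistence}
There is a Hausdorff second countable orthofold that is not
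diffeomorphic to the orbit space of any proper Lie groupoid.
\end{Proposition}

\begin{proof}
Consider a thick wall point with $n=2$ in the orbit space of a proper
Lie groupoid. The isotropy group acts on the factor $\R^2$ of the
normal space as $\SO(2)$ or as $\OO(2)$; call this the \emph{type} of
the point. By the slice theorem, the type is locally constant on the
set of such points. We construct a connected wall that would need to
have both types.

Let $G_1=\SO(3)$ act on $V_1=S\oplus\R^2$, by conjugation on the space
$S$ of traceless real symmetric $3\times3$ matrices and trivially on
$\R^2$. The thick wall points come from non-zero matrices with a double
eigenvalue. Let $G_2=\UU(2)$ act on the space $V_2$ of complex
$2\times2$ matrices by left multiplication. The thick wall points come
from matrices of rank one. In both cases the local model at these
points is $\R^3\times\R^2/\OO(2)$.

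Let $K$ be a compact Lie group acting linearly on $V_1$ with the same
orbits as $G_1$. The orbit over a thick wall point is $\R P^2$, so its
normal bundle $K\times_{K_v}N_v$ is not orientable. Hence $K_v$ reverses
the orientation of $N_v$, and the type is $\OO(2)$.

Next we show that $\wh G_2=G_2$. Let $L\in\wh G_2$. If $A\in V_2$ kills
a vector $e\in\C^2$, so does $L(A)$. Taking $e=(1,0)$ and $e=(0,1)$
shows that $L$ acts on the two columns separately. Taking $e=(1,-1)$
shows that it acts on both by the same map, and taking $e=(i,-1)$ shows
that this map is complex linear. So $L\in\UU(2)$. The stabilizer in
$\UU(2)$ of a rank one matrix is a circle. Therefore every compact group
acting linearly on $V_2$ with the same orbits as $G_2$ has type
$\SO(2)$ at all thick wall points.

For $j=1,2$, choose a component $\Sigma_j$ of the set of thick wall
points in $V_j/G_j$. It is a connected three-dimensional manifold with
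the origin in its closure. Choose a chart $\R^5/\OO(2)\to V_j/G_j$
centered at a point of $\Sigma_j$. Delete the images of the balls
$|z|\leq\frac12$, and glue the images of the shells $\frac12<|z|<2$ by
$z\mapsto z/|z|^2$. This connected sum is a Hausdorff second countable
orthofold $X$. In it, the remaining parts of $\Sigma_1$ and $\Sigma_2$
form a connected set $\Sigma$ of thick wall points, whose closure
contains both origins.

Suppose that $X$ is diffeomorphic to $|\Gamma|$ with $\Gamma$ proper.
By Lemma~\ref{local lift}, the normal representation of $\Gamma$ over
the $j$th origin is orbit equivalent to $(V_j,G_j)$. So $\Sigma$ has
type $\OO(2)$ near the first origin and type $\SO(2)$ near the second.
This contradicts the connectedness of $\Sigma$.
\end{proof}

\section{Relation with Haefliger's definition}
\label{sec:Haefliger}

Although groupoids cannot describe all orthofolds, atlases can. Let $Q$
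be a topological space. Consider triples $(V_i,G_i,\varphi_i)$, where
$G_i\subset\OO(V_i)$ is compact and $\varphi_i$ induces a homeomorphism
$\overline\varphi_i$ of $V_i/G_i$ onto an open subset of $Q$. Call a
family of such triples an \emph{atlas} if the images cover $Q$ and the
following holds. Whenever $\varphi_i(v)=\varphi_j(w)$, there is a germ
of diffeomorphism $g\colon(v+N_v,v)\to(w+N_w,w)$ with
$\varphi_jg=\varphi_i$. For finite groups this is Haefliger's condition
\cite{Ha}, and the next theorem is then in \cite{IKZ}.

\begin{Theorem}
An atlas generates an orthofold diffeology on $Q$. Two atlases generate
the same diffeology exactly when their union is an atlas. Every
orthofold has an atlas that generates its diffeology.
\end{Theorem}

\begin{proof}
By the slice theorem, the condition implies that the transition maps
$\overline\varphi_j^{\,-1}\overline\varphi_i$ are diffeomorphisms. So
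the triples are charts for the diffeology they generate. Conversely,
Lemma~\ref{local lift}, applied to slices, shows that any two charts of
an orthofold satisfy the condition. The three assertions follow.
\end{proof}

\section{Singular Riemannian foliations}
\label{sec:foliations}

A \emph{singular Riemannian foliation} \cite{Mo} of a Riemannian
manifold $M$ is a partition into connected immersed submanifolds, the
leaves, with two properties. The smooth vector fields tangent to the
leaves span every tangent space of every leaf. A geodesic that is
orthogonal to one leaf is orthogonal to all the leaves it meets. We do
not assume that $M$ is complete or that the leaves are closed.

Write $u^\perp$ for the component of $u\in T_xM$ normal to the leaf. A
\emph{slice} at $x$ is the exponential image of a small normal ball.
Flows of tangent vector fields preserve the leaves. They identify a
neighborhood of $x$ with the product of a ball in the leaf and a slice,
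and the map to the leaf space factors through the slice.

\begin{Lemma}\label{speed}
Let $\alpha_1,\alpha_2\colon I\to M$ be smooth curves such that
$\alpha_1(t)$ and $\alpha_2(t)$ lie in the same leaf for every $t$. Then
$|\alpha_1'(t)^\perp|=|\alpha_2'(t)^\perp|$ on a dense subset of $I$.
\end{Lemma}

\begin{proof}
First we show that the flow $\theta_s$ of a tangent field $Z$ preserves
$|u^\perp|$. If $u$ is normal to a leaf, then $Z$ is orthogonal to the
geodesic with initial velocity $u$, so $\langle\nabla_uZ,u\rangle=0$.
For arbitrary $u$, put $u_s=d\theta_s(u)$. The flow preserves the
tangent spaces of the leaves, so
$$|u_s^\perp|^2\leq|d\theta_{s-s_0}(u_{s_0}^\perp)|^2,$$
with equality at $s=s_0$. Both sides are smooth in $s$, and the right
side has derivative
$2\langle\nabla_{u_{s_0}^\perp}Z,u_{s_0}^\perp\rangle=0$ at $s_0$. Hence
$|u_s^\perp|$ is constant.

Choose countably many compactly supported tangent fields that span the
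tangent space of the leaf at every point. Finite compositions of their
flows are transitive on each leaf. Leaf dimension is lower
semicontinuous, so any subinterval of $I$ contains an open interval $J$
on which the leaf through $\alpha_1(t)$ has constant dimension $d$.

For each finite sequence of the chosen fields, let $\Theta_s$ be the
composition of their flows with times $s=(s_1,\dots,s_r)$, and define
$$\Psi\colon\R^r\times J\to M\times J,\qquad
  \Psi(s,t)=(\Theta_s(\alpha_1(t)),t).$$
This map has rank at most $d+1$. Each point $(\alpha_2(t),t)$ is the
image, under some $\Psi$, of a point where the rank equals $d+1$: reach
$\alpha_2(t)$ by flows, and append $d$ spanning fields with time zero.
By the constant rank theorem, the graph of $\alpha_2|_J$ is covered by
countably many compact sets, each contained in an embedded submanifold
over which some $\Psi$ has a smooth section. By Baire's theorem, the
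graph over some open subinterval lies in one of these sets. There
$\alpha_2(t)=\Theta_{s(t)}(\alpha_1(t))$ with $s(t)$ smooth. So
$\alpha_2'-d\Theta_{s(t)}(\alpha_1')$ is tangent to the leaf, and the
first paragraph gives the result.
\end{proof}

\begin{Theorem}\label{foliations}
Let each of $M$ and $M'$ be partitioned, either by a singular
Riemannian foliation or by the orbits of a proper Lie groupoid. Let
$\pi\colon M\to X$ and $\pi'\colon M'\to X'$ be the quotient maps. For a
bijection $f\colon X\to X'$ the following are equivalent.
\begin{enumerate}
\item The map $f$ is a diffeomorphism.
\item Whenever $f\pi(x)=\pi'(x')$, the map $f$ lifts to a germ of
diffeomorphism from a slice at $x$ to a slice at $x'$, sending $x$
to $x'$.
\item There are a manifold $P$ and surjective submersions
$a\colon P\to M$ and $b\colon P\to M'$ with $f\pi a=\pi'b$.
\end{enumerate}
\end{Theorem}

\begin{proof}
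Assume (1). Lift $f$ and $f^{-1}$ near $x$ and $x'$. After composing
with flows or local bisections, and projecting to the slices, we obtain
lifts between the slices that exchange $x$ and $x'$. To prove (2), it
is enough to show that a smooth germ $h$ of a slice to itself, with
$h(x)=x$ and $\pi h=\pi$, has injective derivative at $x$.

For a proper groupoid this is Lemma~\ref{derivative}. For a foliation,
let $u$ be tangent to the slice at $x$, and apply Lemma~\ref{speed} to
$\alpha_1(t)=\exp(tu)$ and $\alpha_2=h\circ\alpha_1$. The geodesic
$\alpha_1$ is orthogonal to the leaves, so on a dense set of $t$,
$$|\alpha_2'(t)|\geq|\alpha_2'(t)^\perp|=|\alpha_1'(t)^\perp|=|u|.$$
By continuity, $|d_xh(u)|\geq|u|$.

Assume (2). Near $x$ and $x'$, write $M$ and $M'$ as products
$B\times S$ and $B'\times S$, where the two slices are identified by
the lift. The manifold $B\times B'\times S$ submerses onto both
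neighborhoods, compatibly with $f$. A countable disjoint union of such
manifolds gives (3).

Finally, assume (3). Local sections of $a$ and of $b$ give smooth local
lifts of $f$ and of $f^{-1}$, which proves (1).
\end{proof}

Condition (3) resembles the Molino transverse equivalence of
\cite{Mi2}, but we do not require the submersions to have connected
fibers. By Example~\ref{nonunique}, for proper groupoids it cannot in
general be strengthened to Morita equivalence.

\begin{thebibliography}{99}

\bibitem{Br} G.~Bredon, \emph{Introduction to compact transformation
groups}, Academic Press, 1972.

\bibitem{CDGMW} S.~Craig, N.~Downey, L.~Goad, M.~J.~Mahoney, and
J.~Watts, \emph{Orbit spaces of linear circle actions},
arXiv:1704.04519.

\bibitem{CS} M.~Crainic and I.~Struchiner, \emph{On the linearization
theorem for proper Lie groupoids}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{46} (2013), 723--746.

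\bibitem{GL} C.~Gorodski and A.~Lytchak, \emph{On orbit spaces of
representations of compact Lie groups}, arXiv:1109.1739.

\bibitem{GIZ} S.~G\"urer and P.~Iglesias-Zemmour, \emph{On diffeology of
orbit spaces}, arXiv:2508.16743.

\bibitem{Ha} A.~Haefliger, \emph{Groupo\"{\i}des d'holonomie et
classifiants}, Ast\'erisque \textbf{116} (1984), 70--97.

\bibitem{HS} A.~Haefliger and \'E.~Salem, \emph{Actions of tori on
orbifolds}, Ann. Global Anal. Geom. \textbf{9} (1991), 37--59.

\bibitem{IKZ} P.~Iglesias, Y.~Karshon, and M.~Zadka, \emph{Orbifolds as
diffeologies}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2811--2831;
arXiv:math/0501093.

\bibitem{IZ} P.~Iglesias-Zemmour, \emph{Diffeology}, Amer. Math. Soc.,
2013.

\bibitem{IZP} P.~Iglesias-Zemmour and E.~Prato, \emph{Quasifolds,
diffeology and noncommutative geometry}, J. Noncommut. Geom.
\textbf{15} (2021), 735--759.

\bibitem{KM} Y.~Karshon and D.~Miyamoto, \emph{Quasifold groupoids and
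diffeological quasifolds}, arXiv:2206.14776.

\bibitem{KW} Y.~Karshon and J.~Watts, \emph{Basic forms and orbit
spaces: a diffeological approach}, SIGMA \textbf{12} (2016), 026.

\bibitem{Le} E.~Lerman, \emph{Orbifolds as stacks?}, Enseign. Math.
\textbf{56} (2010), 315--363.

\bibitem{Ma} B.~Malgrange, \emph{Ideals of differentiable functions},
Oxford Univ. Press, 1966.

\bibitem{Mi} D.~Miyamoto, \emph{Lie groupoids determined by their orbit
spaces}, arXiv:2310.11968.

\bibitem{Mi2} D.~Miyamoto, \emph{Singular foliations through
diffeology}, arXiv:2303.07494.

\bibitem{MM} I.~Moerdijk and J.~Mr\v{c}un, \emph{Introduction to
foliations and Lie groupoids}, Cambridge Univ. Press, 2003.

\bibitem{Mo} P.~Molino, \emph{Riemannian foliations}, Birkh\"auser, 1988.

\bibitem{S75} G.~W.~Schwarz, \emph{Smooth functions invariant under the
action of a compact Lie group}, Topology \textbf{14} (1975), 63--68.

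\bibitem{S80} G.~W.~Schwarz, \emph{Lifting smooth homotopies of orbit
spaces}, Publ. Math. IH\'ES \textbf{51} (1980), 37--135.

\bibitem{S95} G.~W.~Schwarz, \emph{Lifting differential operators from
orbit spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{28} (1995),
253--305.

\bibitem{S14} G.~W.~Schwarz, \emph{Quotients, automorphisms and
differential operators}, arXiv:1201.6369.

\bibitem{St} R.~Strub, \emph{Local classification of quotients of smooth
manifolds by discontinuous groups}, Math. Z. \textbf{179} (1982),
43--57.

\bibitem{Wa} J.~Watts, \emph{The differential structure of an orbifold},
Rocky Mountain J. Math. \textbf{47} (2017), 289--327.

\bibitem{Zu} N.~T.~Zung, \emph{Proper groupoids and momentum maps:
linearization, affinity, and convexity}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{39} (2006), 841--869.

\end{thebibliography}

\end{document}
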